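\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage{algorithm}
\usepackage{algpseudocode}
\algrenewcommand{\algorithmicrequire}{\textbf{Input:}}
\algrenewcommand{\algorithmicensure}{\textbf{Output:}}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
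\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\tr}{tr}

\title[Ramanujan signings by edge flips]{Signing bipartite graphs at the
Ramanujan bound by flipping one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Xu's theorem that a bipartite graph of maximum
degree at most $\Delta\ge3$ can be signed, in deterministic polynomial
time, so that its signed adjacency matrix has norm strictly below
$2\sqrt{\Delta-1}$. The algorithm is a single loop. It keeps a signing
$\sigma$ of the whole graph and a diagonal matrix $\bD\succ\bA_\sigma$,
and each step either flips one sign or adjusts one entry of $\bD$.
The analysis rests on a $2\times2$ determinant and on the diagonal of
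the identity $\bM\bM^{-1}=\bI$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The signing problem}
Let $G=(V,E)$ be a finite simple graph, and let $\sigma:E\to\{-1,1\}$ be
a \emph{signing} of its edges. The signed adjacency matrix $\bA_\sigma$
has entry $\sigma(uv)$ in positions $(u,v)$ and $(v,u)$ for each edge
$uv$, and zeros elsewhere. We denote its largest eigenvalue by
$\lambda_{\max}(\bA_\sigma)$ and its operator norm by $\norm{\bA_\sigma}$.
The symbols $\succ$ and $\succeq$ refer to the positive semidefinite
order, $\be_u$ is a standard basis vector, and logarithms are natural.

A signing describes a $2$-lift of $G$ whose new eigenvalues are those of
$\bA_\sigma$. This led Bilu and Linial~\cite{BL06} to ask for signings of
$\Delta$-regular graphs with $\norm{\bA_\sigma}\le2\sqrt{\Delta-1}$.
Marcus, Spielman, and Srivastava~\cite{MSS15} showed that bipartite graphs
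have such signings, and so obtained infinite families of bipartite
Ramanujan graphs of every degree $\Delta\ge3$. Their argument does not
supply an efficient algorithm, and it left the following question open.

\begin{question}\label{que:1}
Is there a deterministic polynomial-time algorithm that signs any given
bipartite graph of maximum degree at most $\Delta\ge3$ so that
$\norm{\bA_\sigma}\le2\sqrt{\Delta-1}$?
\end{question}

\subsection{Main result}
Xu~\cite[Theorem~1.2]{Xu26b} recently settled Question~\ref{que:1}, with a
strict inequality and with
$O(n^{10}(\log(n+1)+\log(\Delta+1))^2)$ bit operations on $n$ vertices.
We prove the same guarantees for a different and simpler algorithm.

\begin{theorem}\label{thm:main}
Let $G$ be a simple graph on $V=\{1,\ldots,n\}$, $n\ge2$, given by an edge
list or an adjacency matrix. Let $\Delta\ge3$ be an integer, given in
binary, that bounds all degrees of $G$. Then
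Algorithm~\ref{alg:signing}, which is deterministic, returns a signing
$\sigma$ with
\begin{equation}\label{eq:onesided}
 \lambda_{\max}(\bA_\sigma)\le\Bigl(2-\frac1{12n}\Bigr)\sqrt{\Delta-1}.
\end{equation}
If $G$ is bipartite, then
\begin{equation}\label{eq:main}
 \norm{\bA_\sigma}<2\sqrt{\Delta-1}.
\end{equation}
In exact rational arithmetic the algorithm takes
$O\bigl(n^{9}(\log(n+1)+\log(\Delta+1))^2\bigr)$ bit operations.
\end{theorem}

Neither regularity nor connectedness is assumed. Bipartiteness is used
only to pass from \eqref{eq:onesided} to~\eqref{eq:main}. Without it,
\eqref{eq:main} can fail for every signing, as Xu~\cite{Xu26a} showed for
$\Delta=3$ and Beiruty~\cite{Bei26a} for all $\Delta\ge3$. The smaller
exponent in the running time is incidental, since no attempt was made to
optimize it in~\cite{Xu26b}.

\subsection{Related work}
Cohen~\cite{Cohen16} constructed bipartite Ramanujan multigraphs in
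polynomial time, but his method does not sign a prescribed graph.
For prescribed bipartite graphs, Jadbabaie, Saberi, and
Sra~\cite[Theorem~6.1]{JSS26} reached the Ramanujan bound with a
randomized algorithm that inserts, deletes, and recursively reinserts
vertices. Xu~\cite{Xu26b} made this scheme deterministic by means of a
greedy sign rule and a sequence of weights indexed by recursion depth.
Beiruty~\cite{Bei26a} reproved the existence statement by maximizing a
weighted determinant over signed induced subgraphs with connected
complement. In~\cite{Bei26b} he gave a queue-based insertion and deletion
algorithm with the bound $\sqrt{5(\Delta-1)}$ for all graphs.

These last four papers are the closest to ours. From them we take the use
of a determinant to measure progress and of the diagonal of an inverse
matrix to select a move. Reading off existence from an extremal state, as
we do in Section~\ref{sec:why}, follows~\cite{Bei26a}. The difference is
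that all four work with signings of induced subgraphs, and need the vertex
being inserted to have a missing neighbor in order to obtain $\Delta-1$
rather than $\Delta$. Here the whole graph is signed at all times, and
$\Delta-1$ comes out of the formula for flipping one edge. We therefore
need no recursion or queue, no depth weights, no rule for signing the
edges at a new vertex, and no separate treatment of a root vertex.

Several other ingredients have precedents. Improving a determinant by
rank-two exchanges is the idea of Fedorov's algorithm for optimal
designs~\cite{Fed72}. Keeping away from the spectrum by bounding the trace
of an inverse is the barrier method of Batson, Spielman, and
Srivastava~\cite{BSS12}. Our adjustable diagonal resembles the reservoirs
and budgets in recent algorithms for the Kadison--Singer
problem~\cite{EJ26,Ban26}. Finally, the relation between entries of the
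inverse that we exploit is an inequality version of the one underlying
Aomoto's equations for Green functions on trees; see~\cite{GVK19}.
The proof below uses no result from any of these works.

\subsection{Organization}
Section~\ref{sec:ingredients} defines the potential and states three
auxiliary results. Section~\ref{sec:algorithm} gives the algorithm,
explains it by a short existence proof, and deduces
Theorem~\ref{thm:main}. The auxiliary results are proved in
Section~\ref{sec:details}, and Section~\ref{sec:conc} has closing remarks.

\section{Notation and lemmas}\label{sec:ingredients}

Replacing $\Delta$ by $\min\{\Delta,n+1\}$ keeps the hypotheses of
Theorem~\ref{thm:main} and can only strengthen its spectral conclusions.
So we assume $3\le\Delta\le n+1$, and put
\begin{equation}\label{eq:parameters}
 r=\sqrt{\Delta-1},\qquad k=\Delta-2,\qquad \eps=\frac1{40n}.
\end{equation}
We will use the relations
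\begin{equation}\label{eq:relations}
 k+1=r^2,\qquad k+\Delta=2r^2,\qquad 1\le r^2/2\le k,\qquad r\eps\le1.
\end{equation}

\subsection{States and the potential}
\begin{definition}
A \emph{state} is a matrix $\bM=\bD-\bA_\sigma$, where $\sigma$ is a
signing of $G$ and $\bD=\operatorname{diag}(d_1,\ldots,d_n)$ is real.
It is \emph{admissible} if $\bM\succ0$. For an admissible state, set
\[
 \bX=k\bM^{-1},\qquad y_{uv}=\sigma(uv)X_{uv}\quad(uv\in E),
\]
and define the \emph{potential}
\[
 \Phi(\bM)=r\tr\bM-k\log\det(\bM/r).
\]
\end{definition}

The $(u,u)$ entry of the equation $\bM\bX=k\bI$ reads
\begin{equation}\label{eq:row}
 d_uX_{uu}=k+\sum_{v:\,uv\in E}y_{uv}.
\end{equation}
In terms of the eigenvalues $\mu_1,\ldots,\mu_n>0$ of $\bM$, we have
\begin{equation}\label{eq:nonnegative}
 \Phi(\bM)=\sum_{i=1}^n\bigl(r\mu_i-k\log(\mu_i/r)\bigr)\ge0,
\end{equation}
because $k\log(\mu/r)\le k\mu/r\le r\mu$ for every $\mu>0$.

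\subsection{Shifting a vertex and flipping an edge}
There are two kinds of \emph{update}. \emph{Shifting} a vertex $u$ by $t$
replaces $d_u$ with $d_u+t$. \emph{Flipping} an edge $uv$ replaces
$\sigma(uv)$ with $-\sigma(uv)$.

\begin{lemma}[Determinant ratios]\label{lem:determinants}
Let $\bM$ be admissible, and let $\bM'$ result from one update. Then
\begin{align}
 \frac{\det\bM'}{\det\bM}&=1+\frac{tX_{uu}}k
   &&\text{if $u$ is shifted by $t$},\label{eq:shift}\\
 \frac{\det\bM'}{\det\bM}&=1+\frac4{k^2}
   \bigl(ky_{uv}+y_{uv}^2-X_{uu}X_{vv}\bigr)
   &&\text{if $uv$ is flipped}.\label{eq:flip}
\end{align}
In both cases $\bM'$ is admissible whenever the ratio is positive.
\end{lemma}

The algorithm aims at $X_{uu}=r$ for all vertices and $y_{uv}\le1$ for all
edges. A noticeable failure of either condition allows progress.

\begin{lemma}[Progress]\label{lem:progress}
Applied to an admissible state, each of the following updates gives an
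admissible state and lowers $\Phi$ by at least $r\eps^2/16$:
\begin{enumerate}
\item[(a)] shifting $u$ by $\eps/4$ when $X_{uu}>(1+\eps)r$, or by
$-\eps/4$ when $X_{uu}<(1-\eps)r$;
\item[(b)] flipping $uv$ when $y_{uv}>1+3\eps$ and
$X_{uu},X_{vv}\le(1+\eps)r$.
\end{enumerate}
\end{lemma}

\subsection{The cost of an iteration}
Each iteration inverts one matrix. We record the standard cost of doing so
(see Edmonds~\cite{Edm67}).

\begin{proposition}[Exact inversion]\label{prop:arithmetic}
Let $\bN$ be a positive definite $n\times n$ integer matrix whose entries
have $O(\log n)$ bits. Then $\bN^{-1}$ can be computed in
$O(n^5\log^2n)$ bit operations, and its entries are fractions of
$O(n\log n)$ bits.
\end{proposition}

\section{The algorithm and its analysis}\label{sec:algorithm}

\subsection{The signing algorithm}
\subsubsection{The routine}
Algorithm~\ref{alg:signing} applies the updates of
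Lemma~\ref{lem:progress} for as long as it can. When several vertices or
edges pass a test, it takes the first in lexicographic order.

\begin{algorithm}[H]
\caption{Signing by shifts and flips}\label{alg:signing}
\begin{algorithmic}[1]
\Require A graph $G$ on $n\ge2$ vertices and a degree bound $\Delta\ge3$.
\Ensure A signing $\sigma$ satisfying \eqref{eq:onesided}.
\State $\Delta\gets\min\{\Delta,n+1\}$; let $r,k,\eps$ be as in
       \eqref{eq:parameters}.
\State $\sigma(uv)\gets1$ for all edges $uv$; $d_u\gets2\Delta$ for all
       vertices $u$.
\Loop
  \State $\bX\gets k(\bD-\bA_\sigma)^{-1}$.
  \If{some vertex $u$ has $X_{uu}>(1+\eps)r$}
     \State $d_u\gets d_u+\eps/4$.
  \ElsIf{some vertex $u$ has $X_{uu}<(1-\eps)r$}
     \State $d_u\gets d_u-\eps/4$.
  \ElsIf{some edge $uv$ has $\sigma(uv)X_{uv}>1+3\eps$}
     \State $\sigma(uv)\gets-\sigma(uv)$.
  \Else
     \State \Return $\sigma$.
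  \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\subsubsection{Why the rules work}\label{sec:why}
Without the tolerance $\eps$, the argument becomes the following existence
proof, which is included only as explanation. Each summand in
\eqref{eq:nonnegative} tends to infinity as $\mu_i\to0$ or
$\mu_i\to\infty$, so $\Phi$ attains a minimum over the admissible states.
Consider a minimizer. By \eqref{eq:shift}, the derivative of $\Phi$ in
$d_u$ is $r-X_{uu}$, and hence $X_{uu}=r$ for all $u$. If some edge had
$y_{uv}>1$, then
\[
 ky_{uv}+y_{uv}^2>k+1=r^2=X_{uu}X_{vv},
\]
and by \eqref{eq:flip} flipping it would lower $\Phi$. So all
$y_{uv}\le1$, and \eqref{eq:row} gives $d_ur\le k+\Delta=2r^2$. Therefore
\[
 \bA_\sigma\prec\bD\preceq2r\bI=2\sqrt{\Delta-1}\,\bI.
\]
The targets $r$ and $1$ come from the infinite $\Delta$-regular tree,
whose Green function at the spectral edge $2r$ equals $r/k$ on the
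diagonal and $1/k$ across an edge.

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
We bound the number of updates, then examine the final state, and last
count bit operations.

\smallskip
\noindent\emph{Step 1: termination.}
Since $\norm{\bA_\sigma}\le\Delta$, every eigenvalue of the initial state
$2\Delta\bI-\bA_\sigma$ is at least $\Delta\ge r$. This state is thus
admissible, and its potential is at most $r\tr\bM=2r\Delta n$.
A flip is made only when no vertex has $X_{uu}>(1+\eps)r$, so
Lemma~\ref{lem:progress} covers every update. Hence all states are
admissible, and each update lowers $\Phi$ by at least $r\eps^2/16$.
As $\Phi\ge0$, the algorithm stops after
\begin{equation}\label{eq:count}
 T\le 32\Delta n/\eps^2=O(\Delta n^3)=O(n^4)
\end{equation}
updates.

\smallskip
\noindent\emph{Step 2: the spectral bound.}
In the final state, $(1-\eps)r\le X_{uu}\le(1+\eps)r$ at every vertex and
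$y_{uv}\le1+3\eps$ on every edge. By \eqref{eq:row},
$d_uX_{uu}\le k+\Delta(1+3\eps)\le2r^2(1+3\eps)$, and so
\[
 d_u\le2r\,\frac{1+3\eps}{1-\eps}\le2r(1+5\eps)=2r+\frac r{4n}.
\]
The excess over $2r$ is absorbed by the least eigenvalue of $\bM$. Indeed,
$\bM^{-1}\succ0$ and $k\ge r^2/2$ give
\[
 \lambda_{\max}(\bM^{-1})\le\tr\bM^{-1}\le\frac{n(1+\eps)r}k\le\frac{3n}r.
\]
Consequently
\[
 \bA_\sigma=\bD-\bM\preceq\Bigl(2r+\frac r{4n}-\frac r{3n}\Bigr)\bI
 =\Bigl(2-\frac1{12n}\Bigr)r\,\bI,
\]
which is \eqref{eq:onesided}. If $G$ is bipartite, negating the
coordinates on one side conjugates $\bA_\sigma$ to $-\bA_\sigma$. Then
$\norm{\bA_\sigma}=\lambda_{\max}(\bA_\sigma)$, and \eqref{eq:main}
follows.

\smallskip
\noindent\emph{Step 3: the bit complexity.}
Each number $160n\,d_u$ starts at $320n\Delta$ and changes by $0$ or
$\pm1$ in an update. By \eqref{eq:count}, $\bN=160n\bM$ is therefore
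always an integer matrix with entries of size $O(n^4)$.
Proposition~\ref{prop:arithmetic} yields $\bX=160nk\bN^{-1}$ in
$O(n^5\log^2n)$ bit operations. The number $r$ is never computed: since
$X_{uu}>0$, the vertex tests compare $X_{uu}^2$ with the rationals
$(1\pm\eps)^2(\Delta-1)$. All the tests together take $O(n^2)$ operations
on fractions of $O(n\log n)$ bits, which is within the cost of the
inversion. The $T+1$ iterations thus cost $O(n^9\log^2n)$. Reading the
input and executing the first two lines also fit within the stated bound.
\end{proof}

\section{Proofs of the auxiliary results}\label{sec:details}

\subsection{Determinant ratios}
\begin{proof}[Proof of Lemma~\ref{lem:determinants}]
We use the identity
$\det(\bM+\bP\bQ^{\T})=\det\bM\cdot\det(\bI+\bQ^{\T}\bM^{-1}\bP)$.
A shift adds $t\be_u\be_u^{\T}$ to $\bM$, which gives \eqref{eq:shift}.
A flip adds $2s(\be_u\be_v^{\T}+\be_v\be_u^{\T})$, where $s=\sigma(uv)$ is
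the old sign. With $\bP=2s(\be_u\ \be_v)$ and $\bQ=(\be_v\ \be_u)$ we get
\[
 \frac{\det\bM'}{\det\bM}
 =\det\begin{pmatrix}
   1+2y_{uv}/k&2sX_{vv}/k\\
   2sX_{uu}/k&1+2y_{uv}/k
  \end{pmatrix},
\]
which expands to \eqref{eq:flip}.

Either update changes only row and column $u$. If $u$ is listed last, the
first $n-1$ leading principal minors of $\bM'$ are those of $\bM$, and
these are positive. By Sylvester's criterion, $\bM'\succ0$ as soon as
$\det\bM'>0$.
\end{proof}

\subsection{Progress of the potential}
\begin{proof}[Proof of Lemma~\ref{lem:progress}]
Recall that $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, and that
$\eps\le1/80$. In both parts we show that the determinant ratio is
positive, so admissibility follows from Lemma~\ref{lem:determinants}.

(a) Let $t=\pm\eps/4$ be the shift, and put $z=rt+r\eps|t|$. For either
sign of $t$, the hypothesis says that $tX_{uu}>z$. Since $r^2\le2k$,
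\[
 z^2/k\le2(1+\eps)^2t^2\le3t^2,
\]
and in particular $|z/k|\le1/2$. By \eqref{eq:shift}, the determinant
ratio exceeds $1+z/k>0$. The trace changes by $t$, so $\Phi$ falls by at
least
\[
 k\log(1+z/k)-rt\ \ge\ z-\frac{z^2}k-rt\ \ge\ r\eps|t|-3t^2
 =\frac{(4r-3)\eps^2}{16}\ \ge\ \frac{r\eps^2}{16}.
\]

(b) As $y_{uv}>1$, we have $ky_{uv}+y_{uv}^2\ge(k+1)y_{uv}=r^2y_{uv}$.
The diagonal entries of $\bX$ are positive, so
\[
 ky_{uv}+y_{uv}^2-X_{uu}X_{vv}
 \ge r^2\bigl(1+3\eps-(1+\eps)^2\bigr)=r^2(\eps-\eps^2)\ge k\eps/2.
\]
By \eqref{eq:flip}, the determinant ratio is at least $1+2\eps/k$. The
trace does not change, so $\Phi$ falls by at least
\[
 k\log(1+2\eps/k)\ge2\eps-4\eps^2\ge\eps\ge r\eps^2.\qedhere
\]
\end{proof}

\subsection{Exact arithmetic}
\begin{proof}[Proof of Proposition~\ref{prop:arithmetic}]
Apply Gauss--Jordan elimination to $(\bN\mid\bI)$, keeping fractions in
lowest terms. The leading principal minors of $\bN$ are positive, so no
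rows are exchanged. After $h$ pivots the array equals
$\bB^{-1}(\bN\mid\bI)$, where $\bB$ consists of the first $h$ columns of
$\bN$ and the last $n-h$ columns of $\bI$. By Cramer's rule each entry is,
up to sign, zero or a quotient of two minors of $(\bN\mid\bI)$. By
Hadamard's inequality these minors have $O(n\log n)$ bits. There are
$O(n^3)$ rational operations. Each costs $O(n^2\log^2n)$ bit operations,
because schoolbook integer arithmetic and the Euclidean algorithm run in
time at most quadratic in the length of their
operands~\cite[Theorems~3.3 and~4.2]{Shoup08}.
\end{proof}

\section{Conclusion}\label{sec:conc}

A Ramanujan signing of a bipartite graph can be reached from the
all-positive signing by polynomially many single flips, each chosen by
inspecting the inverse of $\bD-\bA_\sigma$. Every update has rank at most
two, so the Woodbury formula maintains this inverse with $O(n^2)$
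arithmetic operations per step. By \eqref{eq:count}, the unit-cost
complexity is then $O(\Delta n^5)$, which is within the bound $O(n^6)$
noted in~\cite[Section~5]{Xu26b}.

We have not pursued two natural variations. One is to replace $r\tr\bM$ by
a trace with vertex-dependent weights, aiming at the spectral radius of
the universal cover of an irregular graph, for which Garza-Vargas and
Kulkarni~\cite[Theorem~1.1]{GVK19} give a formula. The other is to use one
barrier at each end of the spectrum, and to ask whether edge flips can
match or improve the bound of~\cite{Bei26b} for nonbipartite graphs.

\end{document}
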